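\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cof}{\operatorname{\mathsf{cof}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cc}{{\mathfrak c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the strength of duality between measure and category}
\author{Claude}
\date{Autonomous unpublished manuscript}

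\begin{abstract}
We show that an Erd\H os--Sierpi\'nski mapping can exist when
$\add(\N)<\cof(\N)$, and that it can fail to exist when the null and meager
ideals have the same cardinal characteristics.
\end{abstract}
\maketitle

We write $\mu$ for the product measure on $2^\omega$, $\N$ for its null ideal
and $\M$ for the meager ideal.

\begin{definition}
An Erd\H os--Sierpi\'nski mapping is a permutation $F$ of $2^\omega$ which
interchanges the two ideals: $F[X]$ is meager exactly when $X$ is null, and
$F[X]$ is null exactly when $X$ is meager.
\end{definition}

\begin{theorem}[\cite{Sie}, \cite{Erd}; see \cite{BJ}]\label{classical}
If $\CH$ holds, or more generally if $\add(\N)=\cof(\N)$, then there is an
Erd\H os--Sierpi\'nski mapping.
\end{theorem}

Bartoszy\'nski \cite{Bar} proved that such a mapping is never additive. As he
points out, its mere existence makes the cardinal characteristics of $\M$ equal
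to those of $\N$. So duality lies between two statements about cardinals, and
its strength depends on the following questions.
\begin{quote}
Does the existence of an Erd\H os--Sierpi\'nski mapping imply that
$\add(\N)=\cof(\N)$? Does it follow from the equality of the characteristics of
$\M$ and $\N$?
\end{quote}
As far as we know, all previously known models with such a mapping satisfy
$\add(\N)=\cof(\N)$. We will see that both answers are negative.

\begin{definition}
The pattern $(\theta_1,\theta_2,\theta_3,\theta_4)$ holds if
$$\add(\I)=\theta_1,\quad \cov(\I)=\theta_2,\quad \non(\I)=\theta_3,\quad
\cof(\I)=\theta_4$$
both for $\I=\M$ and for $\I=\N$.
\end{definition}

\begin{theorem}\label{main}
Assume $\GCH$ and let $\kappa<\lambda$ be uncountable regular cardinals.
Consider the patterns
$$(\aleph_1,\aleph_1,\aleph_2,\aleph_2),\qquad
(\kappa,\kappa,\kappa,\lambda),\qquad (\kappa,\lambda,\lambda,\lambda).$$
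\begin{enumerate}
\item Each of them holds in a cofinality preserving extension in which there is
an Erd\H os--Sierpi\'nski mapping.
\item If $\kappa=\aleph_1$, each of them also holds in a cofinality preserving
extension in which there is no such mapping.
\end{enumerate}
In all these models $\cc$ is the last entry of the pattern.
\end{theorem}

Since $\cov(\N)\le\non(\M)$, every pattern has $\theta_2\le\theta_3$. Thus
Theorems \ref{classical} and \ref{main} give a complete picture for
$\cc\le\aleph_2$.

\begin{corollary}
Fix a consistent assignment of the values $\aleph_1,\aleph_2$ to the eight
characteristics of $\M$ and $\N$. If it distinguishes $\M$ from $\N$, it refutes
the existence of an Erd\H os--Sierpi\'nski mapping. If it is constant, it implies
the existence of one. In every other case the existence is independent of $\ZFC$
together with the assignment and $\cc=\aleph_2$.
\end{corollary}

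Part (1) of Theorem \ref{main} consists of Theorems \ref{modelA}, \ref{modelB}
and \ref{modelC}, and part (2) is Theorem \ref{failure}. The mappings come from
bases of the two ideals indexed by $\kappa\times\lambda$. Bases of a prescribed
order type were forced by Bartoszy\'nski and Kada \cite{BK} for $\M$ and by Burke
and Kada \cite{BuK} for $\N$. For an isomorphism we must also match the ways in
which points are distributed among the basic sets. Over $\kappa\times\lambda$ the
position of a point is a finite object, and we will realize, up to a bounded
error, the same positions for both ideals.

Below $\I$ is either $\M$ or $\N$, and its members are called \emph{small}. The
same word is used in $2^a$ for infinite $a\subseteq\omega$. Stronger forcing
conditions are smaller. For standard facts about Cicho\'n's diagram and iterated
forcing we refer to \cite{BJ}.

Let $\kappa<\lambda$ be uncountable regular cardinals, and order
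$\kappa\times\lambda$ coordinatewise. A nonempty antichain is finite. We call it a
\emph{staircase} and always list it as
$$\sigma=\{(\alpha_j,\beta_j):j\le k\},\qquad \alpha_0<\dots<\alpha_k,\quad
\beta_0>\dots>\beta_k.$$
Write $\sigma\le q$ if some element of $\sigma$ is $\le q$.

\begin{definition}
A grid for $\I$ is a cofinal family $\{A_q:q\in\kappa\times\lambda\}\subseteq\I$
such that $q\le q'$ implies $A_q\subseteq A_{q'}$. For $x\in2^\omega$ let
$\sigma_x$ be the staircase of minimal elements of $\{q:x\in A_q\}$. Thus
$x\in A_q$ if and only if $\sigma_x\le q$.

Let $\Sigma$ be a set of staircases. The grid is $\Sigma$-full if
$\sigma_x\in\Sigma$ for all $x$, and there are sets $Y_\sigma\subseteq2^\omega$ of
size $\cc$, for $\sigma\in\Sigma$, such that for every $q$:
\begin{enumerate}
\item[(a)] if $Y_\sigma\cap A_q\ne\emptyset$ then $\sigma\le q$,
\item[(b)] $\bigcup\{Y_\sigma:\sigma\le q\}\in\I$.
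\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
If $\M$ and $\N$ have $\Sigma$-full grids for the same $\Sigma$, then there is an
Erd\H os--Sierpi\'nski mapping $F$, and $F=F^{-1}$.
\end{theorem}
\begin{proof}
Let $A_q$ and $\sigma_x$ refer to $\N$, and let $A'_q$ and $Y'_\sigma$ refer to
$\M$. By recursion of length $\cc$ choose a one-to-one function $f$ with
$f(x)\in Y'_{\sigma_x}$ for all $x$. By (b) each $f[A_q]$ is meager, and by (a)
$f^{-1}[A'_q]\subseteq A_q$. Hence $X$ is null if and only if $f[X]$ is meager.
Symmetrically there is a one-to-one $g$ such that $X$ is meager if and only if
$g[X]$ is null. The Cantor--Bernstein construction gives a permutation $h$ which
agrees with $f$ on a set and with $g^{-1}$ on its complement. So $X$ is null if and
only if $h[X]$ is meager.

Partition $2^\omega$ into a meager set $H$ and a null set $R$. Take a null set
$H_0\subseteq H$ of size $\cc$. Let $u:2^\omega\to H$ be a bijection which maps
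$R\cup H_0$ onto $H_0$ and fixes all other points. Then $u$ and $u^{-1}$ preserve
null sets. Similarly there is a bijection $v:2^\omega\to R$ such that $v$ and
$v^{-1}$ preserve meager sets. Put $w=v\circ h\circ u^{-1}:H\to R$ and
$F=w\cup w^{-1}$. Since $F[X\cap R]\subseteq H$, we have
$$F[X]\in\M\iff w[X\cap H]\in\M\iff X\cap H\in\N\iff X\in\N.$$
The other equivalence follows from $F=F^{-1}$.
\end{proof}

All our staircases will have $\beta_k=0$. If $\sigma\not\le(\alpha,\beta)$, then
either $\alpha<\alpha_0$, or the largest $j$ with $\alpha_j\le\alpha$ satisfies
$j<k$ and $(\alpha,\beta)\le(\alpha_{j+1},\beta_j)$. Therefore (a) follows from
\begin{enumerate}
\item[(a$'$)] $Y_\sigma$ misses $A_{\alpha_{j+1},\beta_j}$ for all $j<k$, and misses
$A_{\alpha,\beta}$ whenever $\alpha<\alpha_0$.
\end{enumerate}
To get (b) we will place $Y_\sigma$, for each $j\le k$, inside a small set which
depends only on
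$$\sigma[j]=(j;\ \alpha_0,\dots,\alpha_k;\ \beta_j,\dots,\beta_k).$$
The point is that, for a fixed $\beta<\lambda$, there are fewer than $\lambda$
tuples $\sigma[j]$ with $\beta_j\le\beta$.

Let $\D$ be the set of nondecreasing $d\in\omega^\omega$ with $d(n)>n$ for all $n$.

\begin{definition}
Let $d\in\D$. A set $Z\subseteq2^\omega$ is $d$-null if
$Z\subseteq\limsup_nU_n$, where $U_n$ depends only on the coordinates below $d(n)$
and $\mu(U_n)\le8^{-n}$. It is $d$-meager if there are $w_n\in2^{[n,d(n))}$ such
that each $x\in Z$ extends only finitely many $w_n$.
\end{definition}

We say $d$-small for whichever notion corresponds to $\I$. A set is small if and
only if it is $d$-small for some $d$, and a $d$-small set is $d'$-small whenever
$d\le^*d'$. For every infinite $e\subseteq\omega$ there is one $d$ such that all the
sets $[z]=\{x:z\subseteq x\}$, for $z\in2^e$, are $d$-small.

A \emph{slalom} is a sequence $S$ of sets with $|S(n)|\le2^n$. It \emph{localizes}
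$f$ if $f(n)\in S(n)$ for almost all $n$. Our first application of Theorem
\ref{criterion} is a new sufficient condition for duality.

\begin{theorem}\label{zfc}
Suppose that $\cov(\N)\le\bb=\dd=\kappa<\lambda=\cc$, that $\lambda$ is regular,
and that
\begin{enumerate}
\item[(L)] for every $b\in\omega^\omega$, any fewer than $\lambda$ elements of
$\prod_nb(n)$ are localized by a single slalom.
\end{enumerate}
Then there is an Erd\H os--Sierpi\'nski mapping, and $\non(\M)=\non(\N)=\lambda$.
\end{theorem}
\begin{proof}
For $A\subseteq2^\omega$ and $e\subseteq\omega$ let $A^e$ be the set of reals which
agree outside $e$ with some element of $A$.

\begin{lemma}\label{union}
For every $d\in\D$ there is $d'\in\D$ with the following property. If $A$ is a
union of fewer than $\lambda$ sets which are $d$-small, and
$|e\cap d'(n)|\le n/2$ for almost all $n$, then $A^e$ is small. In particular $A$
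is small.
\end{lemma}
\begin{proof}
For $\N$ take $d'=d$. There are only finitely many possibilities for each $U_n$, so
by (L) one slalom localizes all the witnessing sequences. We may assume that it
contains only admissible values. Let $U^*_n$ be the union of its $n$-th term. Then
$A^e\subseteq\limsup_n(U^*_n)^e$, and
$\mu((U^*_n)^e)\le2^{n/2}\cdot2^n\cdot8^{-n}$ for almost all $n$.

For $\M$ divide $\omega$ into consecutive intervals of the form $[n,d(n))$. Group
them into consecutive blocks $J_m$, where $J_m$ consists of $2^m$ intervals. For
each of the given sets, the words $w_n$ on these intervals form an element of
$\prod_m2^{J_m}$. Let $S$ localize all these elements. Choose $z\in2^\omega$ which
agrees on the $l$-th interval of $J_m$ with the $l$-th member of $S(m)$, whenever
that member exists. Then each $x\in A$ differs from $z$ on almost every $J_m$. Take
$d'(m)>\max J_m$. The hypothesis on $e$ implies that $e$ misses infinitely many
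$J_m$. Each point of $A^e$ differs from $z$ on almost all of those, so $A^e$ is
meager.
\end{proof}

Applied to singletons, the lemma gives $\non(\I)=\lambda$. Fix a $\le^*$-increasing
dominating sequence $\langle d_\alpha:\alpha<\kappa\rangle$ in $\D$ such that all
singletons are $d_0$-small. Since $\cov(\M)\le\dd$, for either ideal we have
$\cov(\I)\le\kappa$. So we can list the small Borel sets as
$\langle Z_\xi:\xi<\lambda\rangle$ with $\bigcup_{\xi<\kappa}Z_\xi=2^\omega$. Put
$$A_{\alpha,\beta}=\bigcup\{Z_\xi:\xi<\kappa+\beta\text{ and $Z_\xi$ is
$d_\alpha$-small}\}.$$
By Lemma \ref{union} this is a grid. Every real lies in some $A_{0,\beta}$ and in
some $A_{\alpha,0}$. Hence every $\sigma_x$ belongs to the set $\Sigma$ of
staircases with $\alpha_0=0$ and $\beta_k=0$. We show that the grid is
$\Sigma$-full.

Partition $\omega$ into infinite sets $a_j$, $j<\omega$. As $\kappa=\bb$, there are
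infinite sets $e_{\alpha,j}\subseteq a_j$ such that
$|e_{\alpha,j}\cap d'_\gamma(n)|=o(n)$ for every $\gamma\le\alpha$. Given
$\sigma\in\Sigma$, put $e_j=e_{\alpha_j,j}$ and
$$E_l=(A_{\alpha_{l+1},\beta_l})^{e_{l+1}\cup\dots\cup e_k}\qquad(l<k).$$
These sets are small by Lemma \ref{union}. For $z\in2^e$ let
$(E)_z=\{y\in2^{\omega\setminus e}:y\cup z\in E\}$.

For $j=k,k-1,\dots,0$ choose $z_j\in2^{e_j}$ so that
$$(E_l)_{z_j\cup\dots\cup z_k}\text{ is small whenever }j\le l<k.$$
This is possible. The section $(E_l)_{z_{j+1}\cup\dots\cup z_k}$ is small for $l>j$
by induction. It is also small for $l=j$, because all sections of $E_j$ over
$e_{j+1}\cup\dots\cup e_k$ coincide. By the Fubini theorem or the Kuratowski--Ulam
theorem, all $z_j$ outside a small set will do. Take the first suitable $z_j$ in a
fixed well-ordering. Then $z_j$ depends only on $\sigma[j]$. Define
$$Y_\sigma=[z_0\cup\dots\cup z_k]\setminus\bigcup_{l<k}E_l.$$
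This is the complement of a small set in a copy of $2^\omega$, so it has size $\cc$.
It satisfies (a$'$).

For (b) fix $q=(\alpha,\beta)$. If $(\alpha_j,\beta_j)\le q$, then
$Y_\sigma\subseteq[z_j]$, and fewer than $\lambda$ functions $z_j$ arise in this
way. Their domains are among the sets $e_{\gamma,j}$ with $\gamma\le\alpha$, of
which there are fewer than $\bb$. So all these sets $[z_j]$ are $d$-small for a
single $d$, and their union is small by Lemma \ref{union}. Now apply Theorem
\ref{criterion}.
\end{proof}

The hypotheses of Theorem \ref{zfc} require us to add slaloms while keeping $\dd$
and $\cov(\N)$ small. We use a tree forcing of the kind studied in \cite{RS}. The
idea that such a forcing need not add random reals comes from the bushy tree
argument of Khan and Miller \cite{KM}. For tree forcings and selective ultrafilters
see also \cite{MR}.

\begin{theorem}\label{modelA}
Assume $\CH$. There is a proper $\aleph_2$-cc extension in which the hypotheses of
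Theorem \ref{zfc} hold with $\kappa=\aleph_1$ and $\lambda=\aleph_2$. In it the
pattern $(\aleph_1,\aleph_1,\aleph_2,\aleph_2)$ holds and there is an
Erd\H os--Sierpi\'nski mapping.
\end{theorem}
\begin{proof}
Fix $b\in\omega^\omega$ with $b(n)>2^n$. For nonempty
$A\subseteq[b(n)]^{\le2^n}$ let $\|A\|$ be the largest $m$ such that every subset of
$b(n)$ of size $<2^m$ is contained in a member of $A$. Put $\|\emptyset\|=-1$. The
whole of $[b(n)]^{\le2^n}$ has norm at least $n$, and for $m\ge0$:
\begin{enumerate}
\item[(N1)] if $\|A_0\cup A_1\|\ge m+1$, then $\|A_0\|\ge m$ or $\|A_1\|\ge m$,
\item[(N2)] if $\|A\|\ge m+1$ and $i<b(n)$, then $\|\{a\in A:i\in a\}\|\ge m$.
\end{enumerate}
Consider nonempty trees $T$, without terminal nodes, of finite sequences $s$ with
$s(n)\in[b(n)]^{\le2^n}$. The norm $\|s\|_T$ of a node is the norm of the set of its
immediate successors. Let $\mathbb T_b$ consist of the trees with
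$\|s\|_T\to\infty$ as $|s|\to\infty$, ordered by inclusion. By (N2) the generic
branch is a slalom which localizes every ground model element of $\prod_nb(n)$.

Let $T_s$ be the set of nodes of $T$ comparable with $s$. A condition $R$ is an
\emph{$m$-tree above $s$} if $s\in R=R_s$ and $\|t\|_R\ge m$ for all $t\supseteq s$
in $R$. Suppose that $\ell_0<\ell_1<\cdots$, and that $T^{m+1}$ is obtained from
$T^m$ by shrinking each $(T^m)_s$ with $|s|=\ell_m$ to an $m$-tree above $s$. Then
$\bigcap_mT^m$ is a condition. We refer to this as fusion.

\begin{lemma}\label{prune}
Let $T$ be an $(m+1)$-tree above $s$.
\begin{enumerate}
\item Suppose that $H\subseteq T$ contains every $t\supseteq s$ whose successors in
$H$ form a set of norm $\ge m$. If $s\notin H$, then there is $B\le T$ with no node
extending $s$ in $H$.
\item If $O$ is open and dense, there is an $m$-tree $R\le T$ above $s$ such that
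$R_t\in O$ for all $t$ on some level of $R$.
\item If $T$ is an $(m+2)$-tree above $s$, then any given statement is decided by
some $m$-tree $R\le T$ above $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t\supseteq s$ and $t\notin H$, then by (N1) its successors outside $H$ have
norm at least $\|t\|_T-1$. Starting from $s$, keep only those successors.

(2) Let $H$ be the set of $t\supseteq s$ above which there is such an $m$-tree inside
$T$. Taking finite unions, we see that $H$ has the closure property in (1). Suppose
that $s\notin H$, take $B$ from (1), and let $R\le B$ belong to $O$. For long
$t\in R$ the tree $R_t$ shows that $t\in H$, a contradiction.

(3) Let $H$ be the set of $t\supseteq s$ above which some $m$-tree inside $T$ decides
the statement. By (N1), $H$ has the closure property in (1) with $m+1$ in place of
$m$. Conclude as in (2).
\end{proof}

Part (2) and fusion show in the usual way that $\mathbb T_b$ is proper and
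$\omega^\omega$-bounding.

\begin{lemma}\label{selective}
A selective ultrafilter $\U$ generates a selective ultrafilter in the extension by
$\mathbb T_b$.
\end{lemma}
\begin{proof}
Let $\dot x$ be a name for an element of $2^\omega$. Call $s\in T$
\emph{$(m,i)$-good in $T$} if, for $\U$-almost all $n$, some $m$-tree $R\le T$ above
$s$ forces $\dot x(n)=i$. We claim that below any condition there are $T$ and $i<2$
such that
\begin{enumerate}
\item[($*$)] for all $T'\le T$ and all $m$, every sufficiently long $s\in T'$ is
$(m,i)$-good in $T'$.
\end{enumerate}
Suppose that ($*$) fails for the given condition and $i=1$. Then there are a stronger
$T'$, a number $m$ and a node $s$, not $(m,1)$-good in $T'$, such that $T'_s$ is an
$(m+1)$-tree above $s$. The $(m,1)$-good nodes have the closure property in Lemma
\ref{prune}(1). So there is $B\le T'_s$ in which no node extending $s$ is
$(m,1)$-good in $T'$. Let $B'\le B$ and $m'\ge m$, and let $t\in B'$ be long. By
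Lemma \ref{prune}(3), each $\dot x(n)$ is decided by an $m'$-tree above $t$ inside
$B'$. For $\U$-almost all $n$ the value must be $0$. Thus ($*$) holds for $B$ and
$i=0$.

Consider the game in which player I plays $Y_m\in\U$, player II answers with
$n_m\in Y_m$, and II wins if $\{n_m:m<\omega\}\in\U$. Since $\U$ is selective, I has
no winning strategy (see \cite{BJ}). Let I build a fusion sequence, starting from a
condition $T^0$ satisfying ($*$). At step $m$ he picks a level $\ell_m$ whose nodes
are all $(m,i)$-good in $T^m$, and plays the set of those $n$ which work for all
these nodes. After the answer he passes to $T^{m+1}\Vdash\dot x(n_m)=i$. A play won
by II gives a condition forcing that $\dot x$ is constant on a member of $\U$.

So $\U$ generates an ultrafilter. It is a P-point because the forcing is proper, and
a Q-point because the forcing is $\omega^\omega$-bounding.
\end{proof}

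Now iterate with countable support for $\omega_2$ steps, using $\mathbb T_b$
cofinally often for each ground model $b$. The iteration is proper and
$\aleph_2$-cc, it forces $\cc\le\aleph_2$, and every set of $\aleph_1$ reals appears
at an intermediate stage. A countable support iteration of proper
$\omega^\omega$-bounding forcings is $\omega^\omega$-bounding \cite{PIF}. Hence
$\dd=\aleph_1$ and (L) holds for $\lambda=\aleph_2$. In particular $\cc=\aleph_2$.

Let $\U$ be a selective ultrafilter in the ground model. A P-point which generates an
ultrafilter at all stages before a limit stage of a proper countable support
iteration also does so at that stage \cite{BS}. By Lemma \ref{selective} and
induction, $\U$ generates a selective ultrafilter at every stage, including the last.
So the $\aleph_1$ null sets $\{x:x\rest Y\text{ is constant}\}$, $Y\in\U$, cover
$2^\omega$. Thus $\cov(\N)=\aleph_1$. Also $\cov(\M)\le\dd=\aleph_1$, and Theorem
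\ref{zfc} gives the rest.
\end{proof}

For the second pattern the grid will have nonempty complement along every line
$\{A_{\alpha,\beta}:\beta<\lambda\}$, and (a$'$) asks us to avoid $\lambda$ sets at
once. For $\N$ the required points will be added by a partial random forcing. Such
forcings go back to \cite{JS} and \cite{Sh}. Lemma \ref{limit} below adapts the
method of limits of conditions (\cite{Sh}, \cite{GMS}), with weak limits in $L^2$.

\begin{theorem}\label{modelB}
Assume $\GCH$ and let $\kappa<\lambda$ be uncountable regular cardinals. There is a
ccc extension in which $\cc=\lambda$, the pattern $(\kappa,\kappa,\kappa,\lambda)$
holds, and there is an Erd\H os--Sierpi\'nski mapping.
\end{theorem}
\begin{proof}
Let $W\subseteq W'$ be models, and let $L$ be a closed set of positive measure coded
in $W'$. In $W'$ define
$$\mathbb B(W,L)=\{K:K\text{ is a closed set coded in $W$ and }\mu(K\cap L)>0\},$$
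ordered by inclusion. Conditions $K,K'$ are compatible exactly when
$\mu(K\cap K'\cap L)>0$, so this forcing is ccc. The clopen sets in the generic filter
determine a real. It lies in $L$ and in every member of the filter, it is not in $W'$,
and by inner regularity in $W$ it is random over $W$.

We use a finite support iteration $\langle P_\xi,\dot Q_\xi:\xi<\delta\rangle$ of
length $\delta=\lambda\cdot\kappa$, with limit $P$ and generic filter $G$. For
$\alpha<\kappa$, \emph{block $\alpha$} is the interval
$[\lambda\cdot\alpha,\lambda\cdot(\alpha+1))$, and $W_\alpha$ is the model obtained at
the end of this block. At a coordinate of the \emph{first kind} we force with a ccc
ordering of a ground model set of size $<\lambda$. At a coordinate $\xi$ of the
\emph{second kind} we force with some $\mathbb B(W_\gamma,L_\xi)$, where
$\eta_\xi=\lambda\cdot(\gamma+1)\le\xi$. By the usual bookkeeping we arrange that:
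\begin{enumerate}
\item[(i)] each block has $\lambda$ coordinates at which we use Cohen forcing
$\omega^{<\omega}$,
\item[(ii)] each $W_\alpha$ satisfies Martin's axiom and $\cc=\lambda$,
\item[(iii)] if $\gamma\le\alpha$ and $L$ is a closed set of positive measure coded in
$W_\alpha$, then $\mathbb B(W_\gamma,L)$ is used $\lambda$ times in block $\alpha+1$.
\end{enumerate}
In $V[G]$ we have $\cc=\lambda$, and every real belongs to some $W_\alpha$. Moreover
$W_{\alpha+1}$ contains Cohen reals and random reals over $W_\alpha$.

Call $p\in P$ \emph{neat} if the following holds for every $\xi$ in its support. If
$\xi$ is of the first kind, then $p(\xi)$ is a canonical name for a ground model
object. If $\xi$ is of the second kind, then $p(\xi)$ is a $P_{\eta_\xi}$-name for a
closed set, and $p\rest\xi\Vdash\mu(p(\xi)\cap\dot L_\xi)>\varepsilon_\xi$ for some
rational $\varepsilon_\xi>0$. Induction on the maximum of the support shows that the
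neat conditions are dense.

\begin{lemma}\label{limit}
Let $p_j$, $j<\omega$, be neat conditions whose supports form a $\Delta$-system with
root $u$. Suppose that they agree at each $\xi\in u$ of the first kind, and have the
same $\varepsilon_\xi$ at each $\xi\in u$ of the second kind. Then some condition
forces that $p_j\in G$ for infinitely many $j$.
\end{lemma}
\begin{proof}
Let $0=\zeta_0<\dots<\zeta_r=\delta$ list $0$, $\delta$, the ordinals $\xi$ and
$\xi+1$ for $\xi\in u$, and the ordinals $\eta_\xi$ for $\xi\in u$ of the second kind.
We pass through the extensions $V[G_{\zeta_l}]$, at each step possibly forcing below a
suitable condition. We maintain a shrinking infinite set $Y\in V[G_{\zeta_l}]$ such
that $p_j\rest\zeta_l\in G_{\zeta_l}$ for all $j\in Y$. Initially $Y=\omega$.

On reaching $\zeta_l$, first consider each $\xi\in u$ with $\eta_\xi=\zeta_l$. The
sequence of closed sets $K^\xi_j$ named by $p_j(\xi)$ belongs to $V[G_{\zeta_l}]$.
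Shrink $Y$ in this model so that their characteristic functions converge weakly in
$L^2(\mu)$, along $Y$, to a Borel function $f_\xi:2^\omega\to[0,1]$. The convergence
can be tested on clopen sets, so it persists in all further extensions.

Suppose that $[\zeta_l,\zeta_{l+1})$ misses $u$. On this interval the supports are
pairwise disjoint. So each condition of $P_{\zeta_{l+1}}/G_{\zeta_l}$ is compatible with
$p_j\rest\zeta_{l+1}$ for almost all $j\in Y$. By genericity infinitely many of these
conditions enter $G_{\zeta_{l+1}}$, and we keep the corresponding $j$.

Otherwise $\zeta_l=\xi\in u$ and $\zeta_{l+1}=\xi+1$. If $\xi$ is of the first kind,
force below the common value of $p_j(\xi)$. If it is of the second kind, then
$\mu(K^\xi_j\cap L_\xi)>\varepsilon_\xi$ for $j\in Y$, and so
$\int_{L_\xi}f_\xi\,d\mu>0$. Up to a null set, $\{f_\xi>0\}$ is a countable union of
closed sets coded in $V[G_{\eta_\xi}]$. One of them, say $K^*$, is a condition. For
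every condition $K\subseteq K^*$,
$$\lim_{j\in Y}\mu(K\cap L_\xi\cap K^\xi_j)=\int_{K\cap L_\xi}f_\xi\,d\mu>0.$$
Hence $K^*$ forces that $K^\xi_j$ is in the generic filter for infinitely many
$j\in Y$. Force below $K^*$ and keep those $j$.
\end{proof}

\begin{lemma}\label{key}
For every $\alpha<\kappa$ and every $d^*\in\omega^\omega\cap V[G]$ there is
$c\in\omega^\omega\cap W_{\alpha+1}$ such that
$$\forall d\in\omega^\omega\cap W_\alpha\ \exists^\infty n\quad
c(n)>\max\{d(n),d^*(n)\}.$$
\end{lemma}
\begin{proof}
Suppose that some condition forces $\dot d^*$ to be a counterexample. Let
$\eta=\lambda\cdot(\alpha+1)$. Let $\xi_i$, $i<\lambda$, be the Cohen coordinates of
block $\alpha+1$, with generic reals $\dot c_i$. For each $i$ there are a
$P_\eta$-name $\dot d_i$ and a neat $p_i$, with $p_i(\xi_i)=s_i$, such that
$$p_i\Vdash\forall n\ge|s_i|\quad\dot c_i(n)\le\max\{\dot d_i(n),\dot d^*(n)\}.$$
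Strengthening only $p_i\rest\eta$, we may assume that
$p_i\Vdash\dot d_i(|s_i|)=v_i$.

Since $\lambda$ is regular and the forcings of the first kind have size $<\lambda$,
there are distinct $i_j$, $j<\omega$, such that the $p_{i_j}$ satisfy the hypotheses of
Lemma \ref{limit}, no $\xi_{i_j}$ is in the root, and $s_{i_j}=s$ and $v_{i_j}=v$ do
not depend on $j$. Obtain $p'_j$ from $p_{i_j}$ by extending $s$ to
$s^\frown\langle v+j+1\rangle$ at the coordinate $\xi_{i_j}$. Then
$p'_j\Vdash\dot d^*(|s|)>j$. But by Lemma \ref{limit} some condition forces infinitely
many $p'_j$ into $G$, which is absurd.
\end{proof}

From now on we work in $V[G]$. By the ccc, a set of fewer than $\lambda$ reals from
$W_\alpha$ is covered by a set of size $<\lambda$ which belongs to $W_\alpha$. So (ii)
gives:
\begin{enumerate}
\item[(S)] a union of fewer than $\lambda$ small Borel sets coded in $W_\alpha$ is
contained in one such set.
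\end{enumerate}
List the small Borel sets coded in $W_\alpha$ as
$\langle Z_{\alpha,\xi}:\xi<\lambda\rangle$. Since $W_{\alpha+1}$ contains Cohen and
random reals over $W_\alpha$, we can require that
$2^\omega\cap W_\alpha\subseteq Z_{\alpha+1,0}$. By (S) the sets
$$A_{\alpha,\beta}=\bigcup\{Z_{\gamma,\xi}:\gamma\le\alpha,\ \xi\le\beta\}$$
form a grid, and $A_{\alpha,\beta}$ is contained in a small Borel set
$\hat A_{\alpha,\beta}$ coded in $W_\alpha$. The sets $A_{\alpha,0}$ cover $2^\omega$.
So every $\sigma_x$ belongs to the set $\Sigma$ of staircases with $\beta_k=0$.

For $\sigma\in\Sigma$ and $l<k$ put $E_l=\hat A_{\alpha_{l+1},\beta_l}$. In the next two
lemmas we find small Borel sets $C_0,\dots,C_k$ and a set
$Y_\sigma\subseteq\bigcap_jC_j$ of size $\lambda$ such that:
\begin{enumerate}
\item[(Y1)] $Y_\sigma$ misses every $E_l$ and every small Borel set coded in
$W_{\alpha_0}$,
\item[(Y2)] $C_j$ is coded in $W_{\alpha_j+1}$ and depends only on $\sigma[j]$.
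\end{enumerate}
Here (Y1) implies (a$'$), and (Y2) together with (S) implies (b). So both grids will be
$\Sigma$-full. All choices below are made by a fixed well-ordering.

\begin{lemma}
Such sets exist for $\I=\M$.
\end{lemma}
\begin{proof}
For $d\in\D$ call $e\subseteq\omega$ \emph{$d$-thin} if it misses $[n,d(n))$ for
infinitely many $n$. We need two facts.

First, for every $\alpha$ and $d^*\in\D$ there is an infinite $e\in W_{\alpha+1}$ which
is $d^*$-thin and is $d$-thin for all $d\in\D\cap W_\alpha$. To see this, apply Lemma
\ref{key} to $d^*\circ d^*$, and choose an infinite $e\in W_{\alpha+1}$ which meets each
$[n,c(n))$ in at most one point. Whenever $c(n)>d(d(n))$, the set $e$ misses
$[n,d(n))$ or $[d(n),d(d(n)))$.

Second, if $e$ is $d$-thin, let $d^e(n)=d(m)$ for the least $m\ge n$ such that $e$
misses $[m,d(m))$. Then $d^e\in\D$, and $e\cup e'$ is $d$-thin whenever $e'$ is
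$d^e$-thin.

Choose $h_l\in\D$ such that $E_l$ is $h_l$-meager, with $h_l$ and the witnessing words
in $W_{\alpha_{l+1}}$. For $j=k,k-1,\dots,0$ use the two facts to choose an infinite
$e_j\in W_{\alpha_j+1}$ such that
\begin{itemize}
\item $e_j$ is $d$-thin for all $d\in\D\cap W_{\alpha_j}$,
\item $e_j\cup\dots\cup e_l$ is $h_l$-thin whenever $j\le l<k$.
\end{itemize}
Then $e_j$ depends only on $\sigma[j]$. Put $C_j=\{y:y\rest e_j\equiv0\}$ and
$e=e_0\cup\dots\cup e_k$.

The sets $e_0,\dots,e_{i-1}$ belong to $W_{\alpha_i}$. So if $d\in\D\cap W_{\alpha_i}$
and $e_0\cup\dots\cup e_{i-1}$ is $d$-thin, then by the second fact
$e_0\cup\dots\cup e_i$ is $d$-thin. By induction on $i$, the set $e$ is $h_l$-thin for
all $l<k$, and is $d$-thin for all $d\in\D\cap W_{\alpha_0}$.

Take $\lambda$ Cohen reals in $2^\omega$ added at distinct coordinates of block
$\alpha_k+2$, and change each of them to $0$ on $e$. Let $Y_\sigma$ be the set of
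resulting reals. They are distinct because $\omega\setminus e$ is infinite, and they lie
in every $C_j$. Each set mentioned in (Y1) is $d$-meager for some $d$ for which $e$ is
$d$-thin, with witnesses $w_n$ in $W_{\alpha_k+1}$. By genericity each $y\in Y_\sigma$
extends infinitely many of the words $w_n$ whose domains miss $e$. So $y$ is not in that
set.
\end{proof}

\begin{lemma}
Such sets exist for $\I=\N$.
\end{lemma}
\begin{proof}
For a closed set $K$ let $d_K(n)$ be the least $m$ such that
$\mu(K\mathbin{\triangle}U)\le4^{-n}$ for some $U$ depending only on the coordinates
below $m$. For $l<k$ choose a closed set $L_l$, coded in $W_{\alpha_{l+1}}$ and disjoint
from $E_l$, with $\mu(L_l)>1-1/(k+1)$. Put
$$L^j=\bigcap_{j\le l<k}L_l\quad(j\le k),\qquad L=L^0,$$
where the empty intersection is $2^\omega$. Then $\mu(L)>0$. Let $c_j\in W_{\alpha_j+1}$
be given by Lemma \ref{key} for $\alpha_j$ and $d^*=d_{L^j}$. Define
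$$B_{j,n}=\{x:x\rest[c_j(n),c_j(n)+n)\equiv0\},\qquad C_j=\limsup_nB_{j,n}.$$
The set $C_j$ is null and satisfies (Y2).

Let $Y_\sigma$ consist of the $\lambda$ generic reals added by
$\mathbb B(W_{\alpha_0},L)$ in block $\alpha_k+2$. They are distinct, lie in $L$, and are
random over $W_{\alpha_0}$. So (Y1) holds. To see that they lie in $C_j$, it is enough to
show that for every condition $K$ there are infinitely many $n$ such that
$K\cap B_{j,n}$ is a condition.

The set $K'=K\cap\bigcap_{l<j}L_l$ is coded in $W_{\alpha_j}$, and $K\cap L=K'\cap L^j$.
By the choice of $c_j$ there are infinitely many $n$ with
$c_j(n)>\max\{d_{K'}(n),d_{L^j}(n)\}$. For such $n$, the set $K\cap L$ differs by measure
at most $2\cdot4^{-n}$ from a set which depends only on the coordinates below $c_j(n)$.
That set is independent of $B_{j,n}$. Therefore
$$\mu(K\cap L\cap B_{j,n})\ge2^{-n}\bigl(\mu(K\cap L)-2\cdot4^{-n}\bigr)-2\cdot4^{-n},$$
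which is positive when $n$ is large.
\end{proof}

Theorem \ref{criterion} now gives the mapping. It remains to compute the pattern. The
grid shows that $\add(\I)\ge\kappa$ and $\cov(\I)\le\kappa$. Choosing a Cohen real and a
random real over each $W_\alpha$, we get $\non(\I)\le\kappa$. The reals of $W_1$ are
dominated by a $\le^*$-increasing sequence of length $\lambda$ from $W_1$, and by Lemma
\ref{key} this sequence is unbounded in $V[G]$. Hence $\dd=\lambda$, and so
$\cof(\I)=\lambda$.
\end{proof}

The third pattern is obtained from the second by intersecting the forcing with an
elementary submodel. This technique is due to Goldstern, Kellner, Mej\'\i a and Shelah
\cite{GKMS}.

\begin{theorem}\label{modelC}
Assume $\GCH$ and let $\kappa<\lambda$ be uncountable regular cardinals. There is a ccc
extension in which $\cc=\lambda$, the pattern $(\kappa,\lambda,\lambda,\lambda)$ holds,
and there is an Erd\H os--Sierpi\'nski mapping.
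\end{theorem}
\begin{proof}
Let $P$ be the forcing of Theorem \ref{modelB} for the pair $\lambda<\lambda^+$. Let $N$
be the union of an increasing chain $\langle N_i:i<\kappa\rangle$ of elementary submodels
of a large $H(\chi)$, with $N_i\in N_{i+1}$. We take each $N_i$ of size $\lambda$, closed
under countable sequences, and containing the iteration and all ordinals $\le\lambda$.
Then $N$ is closed under countable sequences, and $\rho=N\cap\lambda^+$ is an ordinal of
cofinality $\kappa$.

As $P$ is ccc, $P\cap N$ is a complete suborder of $P$, and the nice $(P\cap N)$-names for
reals are exactly the nice $P$-names for reals which lie in $N$ (see \cite[\S1]{GKMS}). So
$V'=V[G\cap N]$ has the same reals as $N[G]$, which is an elementary submodel of
$H(\chi)^{V[G]}$ with the same ordinals as $N$. If $h\in N[G]$ maps reals or ordinals to
reals, then $h\rest N[G]\in V'$, since the corresponding operation on names from $N$
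belongs to $V$. Also $\cc\le\lambda$ in $V'$.

Take in $N[G]$ an Erd\H os--Sierpi\'nski mapping $F=F^{-1}$ of $V[G]$. Then
$F\rest N[G]$ is an involution of the reals of $V'$ and belongs to $V'$. By elementarity,
the image under $F$ of a null Borel set coded in $V'$ is contained in a meager Borel set
coded in $V'$, and vice versa. So $F\rest N[G]$ is an Erd\H os--Sierpi\'nski mapping in
$V'$.

Take the grids in $N[G]$ as well. Each small Borel set coded in $V'$ is contained in some
$A_q$ with $q\in\lambda\times\rho$, and each such $A_q$ is contained in a small Borel set
coded in $V'$. Hence $\add(\I)\ge\kappa$ in $V'$. There is in $N[G]$ an unbounded
$\le^*$-increasing sequence of length $\lambda^+$. Its first $\rho$ terms are unbounded in
$V'$, so $\add(\I)\le\bb\le\kappa$ there.

Finally, any fewer than $\lambda$ reals of $V'$ lie in one $W_\alpha$ with
$\alpha<\lambda$. By elementarity $V'$ contains a Cohen real and a random real over
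$W_\alpha$. Thus $\cov(\M)=\cov(\N)=\lambda$ in $V'$, and consequently
$\non(\N)=\non(\M)=\cc=\lambda$.
\end{proof}

We turn to models without duality. The properties of $\N$ used here are known. The first
argument is a form of those of Cicho\'n and Pawlikowski \cite{CP} and Carlson \cite{Car},
and Lemma \ref{luzin} follows Judah and Shelah \cite{JS} and Kamburelis \cite{Kam}. We
include the short proofs.

\begin{theorem}\label{failure}
Assume $\GCH$ and let $\lambda\ge\aleph_2$ be regular. Each of the patterns
$(\aleph_1,\aleph_1,\aleph_2,\aleph_2)$, $(\aleph_1,\aleph_1,\aleph_1,\lambda)$ and
$(\aleph_1,\lambda,\lambda,\lambda)$ holds in a cofinality preserving extension in which
$\M$ and $\N$ are not isomorphic.
\end{theorem}
\begin{proof}
Consider the following property of an ideal.
\begin{quote}
($\Gamma$) Among any $\aleph_2$ members of the ideal there are uncountably many whose
union is in the ideal.
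\end{quote}
An ideal with a grid indexed by $\omega_1\times\lambda$ has ($\Gamma$): pass to $\aleph_1$
sets with the same first index, and bound their second indices. In each of our models
$\M$ will have ($\Gamma$) and $\N$ will not.

For the first pattern add one Cohen real $c$ to the model $W$ of Theorem \ref{modelA}.
Given names for $\aleph_2$ meager sets, choose in $W$ meager Borel subsets of the plane
whose sections at $c$ are forced to cover them. Uncountably many of these lie in one meager
Borel set of $W$, and its section at $c$ is meager. So $\M$ has ($\Gamma$) in $W[c]$.

Fix disjoint sets $I_n\subseteq\omega$ with $|I_n|=n$. Regard Cohen forcing as the countable
forcing which adds, by finite initial segments, a sequence of continuous functions
$g_n:2^\omega\to2^{I_n}$. For $x\in2^\omega\cap W$ consider the null set
$$Z_x=\{y:\exists^\infty n\ \ y\rest I_n=g_n(x)\}.$$
For a name $\dot y$, a condition $p$ and $m<\omega$, only finitely many $x$ satisfy
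$p\Vdash\forall n\ge m\ \dot y\rest I_n\ne\dot g_n(x)$. Otherwise we could extend $p$ so
that some $g_n$ with $n\ge m$ maps these $x$ onto $2^{I_n}$. Thus every real of $W[c]$ lies
in all but countably many $Z_x$. It follows that $\N$ fails ($\Gamma$), that
$\cov(\N)=\aleph_1$, and that $\non(\N)=\aleph_2$. A Cohen real does not raise $\dd$ and
does not lower $\cof(\M)$ (see \cite{CP}). So $\cov(\M)\le\dd=\aleph_1$, and
$\non(\M)=\aleph_2$ because $\cof(\M)=\max\{\dd,\non(\M)\}$.

For the other two patterns we modify the iteration of Theorem \ref{modelB}. At coordinates
of the first kind use only Cohen forcing and Hechler forcing restricted to a list of
$\theta<\lambda$ functions. A condition of the latter is a stem from $\omega^{<\omega}$
together with a finite subset of $\theta$, and finitely many conditions with the same stem
have a common extension. Keep (i) and (iii), and replace (ii) by the requirement that
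$\bb=\cc=\lambda$ in each $W_\alpha$. By (i), also $\add(\M)=\lambda$ in $W_\alpha$. Lemmas
\ref{limit} and \ref{key} remain valid. So do the construction of the grid for $\M$, the
bounds $\cov(\I),\non(\I)\le\kappa$ for both ideals, and the existence of an unbounded
increasing sequence of length $\lambda$.

\begin{lemma}\label{luzin}
In the modified extension no slalom localizes uncountably many of the Cohen reals $c_i$
added in block $0$.
\end{lemma}
\begin{proof}
Let $\xi_i$ be the coordinate of $c_i$. If the lemma fails, there are a name $\dot S$ for a
slalom, a sequence $s$, and uncountably many $i$ with neat conditions $p_i$ such that
$p_i(\xi_i)=s$ and $p_i\Vdash\dot c_i(|s|)\in\dot S(|s|)$. We may assume that the supports
form a $\Delta$-system whose root $u$ contains no $\xi_i$, and that the stems and the numbers
$\varepsilon_\xi$ agree on $u$. Let $\varepsilon$ be the product of the $\varepsilon_\xi$
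over all $\xi\in u$ of the second kind.

Take $r>2^{|s|}/\varepsilon$ of the conditions, and extend their values at the coordinates
$\xi_i$ so that the numbers $c_i(|s|)$ are pairwise different. Now pass through the union of
their supports in increasing order, keeping those conditions whose initial parts are in the
generic filter. Outside $u$, and at $\xi\in u$ of the first kind, we can keep all the
remaining conditions. At $\xi\in u$ of the second kind, the remaining conditions give subsets
of $L_\xi$ of measure $>\varepsilon_\xi$. At least an $\varepsilon_\xi$ fraction of these sets
have an intersection of positive measure, and we can keep those. In the end more than
$2^{|s|}$ conditions are in $G$, so $|S(|s|)|>2^{|s|}$, a contradiction.
\end{proof}

By a theorem of Bartoszy\'nski (see \cite[\S2.3]{BJ}) there are null Borel sets $Z_f$, for
$f\in\omega^\omega$, such that for every null set $Z$ a single slalom localizes all $f$ with
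$Z_f\subseteq Z$. Hence no null set contains uncountably many of the sets $Z_{c_i}$,
$i<\omega_2$, and $\N$ fails ($\Gamma$). Taking $\kappa=\aleph_1$ we get the second pattern.

For the third, use the modified iteration for the pair $\lambda<\lambda^+$, and form $V'$ as
in Theorem \ref{modelC} with $\rho$ of cofinality $\omega_1$. As in that proof,
$\bb=\aleph_1$ and $\cov(\M)=\cov(\N)=\cc=\lambda$ in $V'$. The sets $Z_{c_i}$, $i<\omega_2$,
may be taken in $N[G]$, and they witness in $V'$ that $\N$ fails ($\Gamma$). Every meager Borel
set coded in $V'$ lies in some $A_q$ with $q\in\lambda\times\rho$. Since $\rho$ has cofinality
$\omega_1$, among any $\aleph_2$ such sets uncountably many lie in one of these $A_q$, and so
in one meager Borel set coded in $V'$. Thus $\M$ has ($\Gamma$) in $V'$.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item For each pattern with $\kappa=\aleph_1$, the models with and without duality also agree
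on $\bb$, $\dd$ and $\cc$. So Cicho\'n's diagram as a whole does not decide duality. In the
first pattern a single Cohen real destroys duality and changes no entry of the diagram.
\item By a theorem of Pawlikowski \cite{Paw}, (L) says that every set of fewer than $\lambda$
reals is null-additive. Thus Theorem \ref{zfc} derives duality in part from a hypothesis about
translations, although by \cite{Bar} the resulting mapping cannot respect addition.
\item The ideals of Lebesgue null and of meager subsets of the real line are isomorphic to $\N$
and $\M$, so the results hold for the line as well.
\item We do not know whether duality is consistent with a pattern having three or four distinct
entries, or whether it holds in the Miller model or in the Mathias model.
\end{enumerate}

\end{document}
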